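\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Parallel Cauchy pairs on closed three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

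\begin{abstract}
We give a short proof of the classification, due to Murcia and Shahbazi, of the closed three-manifolds and foliations that arise from initial data for a parallel real spinor in four Lorentzian dimensions. The proof uses one system of coordinates on the universal cover and an average of closed one-forms, and it needs no classification theorem for group actions or foliations. It also gives more: if the leaves are not compact, then the manifold is a three-torus and the foliation is smoothly linear. The original statement includes a formula for the metric when the leaves are not compact. We show by an example that this formula is false, we replace it by a correct one, and we determine when it holds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A parallel spinor on a Lorentzian manifold imposes constraint equations on every space-like hypersurface, and solutions of these equations can be evolved into Lorentzian manifolds with a parallel spinor \cite{BLL,LL}. For a real spinor in four dimensions, Murcia and Shahbazi \cite{MS} wrote the constraints as the system:
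\begin{equation}
\label{eq:system}
\dd e_a=\Theta(e_a)\wedge e_u\quad (a=u,l,n)\, ,\qquad [\Theta(e_u)]=0\in H^1(\Sigma,\R)\, ,
\end{equation}
for a coframe $\fre=(e_u,e_l,e_n)$ and a symmetric two-tensor $\Theta$ on a three-manifold $\Sigma$. A solution $(\fre,\Theta)$ is called a \emph{parallel Cauchy pair}. It determines the metric $h_\fre$ for which $\fre$ is orthonormal, and the foliation $\cF_\fre$ tangent to $\ker e_u$.

The subject of this article is the main classification theorem of that paper, \cite[Theorem 3.18]{MS}. It asserts that on a closed oriented $\Sigma$ exactly one of three cases occurs. In the first, the leaves are planes, $\Sigma$ is a three-torus, and $\cF_\fre$ is $C^1$ isomorphic to the suspension of two rationally independent irrational rotations. In the second, the leaves are cylinders, and $\cF_\fre$ is $C^1$ isomorphic to a standard cylinder foliation of a torus bundle with monodromy $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$. In the third, the leaves are the flat toroidal fibers of a conformal Riemannian submersion onto a circle. The theorem also asserts that in the first two cases $h_\fre$ is a quotient of:
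\begin{equation}
\label{eq:claimed}
\dd x_1^2+\dd x_2^2+\ee^{2\fru(x_1,x_2)}\,\dd\theta^2\, .
\end{equation}
The argument in \cite{MS} rests on the classification of locally free $\R^2$ actions on closed three-manifolds \cite{RRW,CRW} and on results of Hector and Herman about foliations by cylinders and planes.

The assertion about \eqref{eq:claimed} is false, both for planes and for cylinders (Example \ref{ex:counter}), so the theorem cannot be proved exactly as stated. In Theorem \ref{thm:main} we prove all of its other assertions, and we replace \eqref{eq:claimed} by a formula that describes precisely the metrics that occur. We also sharpen the statement in two ways: the isomorphisms are $C^\infty$, and cylinder leaves force $n=0$. Proposition \ref{prop:criterion} identifies the pairs for which \eqref{eq:claimed} is valid.

The proof is short because it treats planes and cylinders together. The symmetry of $\Theta$ provides a potential on the universal cover, and when the leaves are dense this potential shows that $\pi_1(\Sigma)$ is abelian. Averaging two closed one-forms along the leaves then produces a coframe of closed forms, that is, linear coordinates on a torus.

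Several ingredients are classical. The splitting of the universal cover by a transverse flow, and the use of periods to recognize a homotopy torus, go back to Reeb and Rosenberg \cite{Rosenberg}; see \cite[Section 2]{ER} for a recent account. Averaging closed forms along orbits is an idea from Schwartzman's theory of asymptotic cycles \cite{Schwartzman}, and Espinar and Rosenberg \cite{ER} apply it along a transverse flow. The passage from unique ergodicity to uniform convergence is the standard one \cite{Oxtoby}. The bare fact that $\Sigma$ is a torus bundle can also be deduced from Tischler's theorem \cite{Tischler}, which we do not use. On the spinorial side, the closed form and the $\R^2$ action used below already appear in \cite{MS}, and a normal form for the metric in every dimension is given in \cite{LL}. Ammann and Gl\"ockle \cite{AG} proved in every dimension that closed initial data of this type have virtually solvable fundamental group. The case of compact leaves is studied in \cite{AKM,AGK}.

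\subsection{Outline of the paper}

Section \ref{sec:cover} solves \eqref{eq:system} on the universal cover. Section \ref{sec:closed} completes the proof of the classification. Section \ref{sec:examples}, which is not needed for that proof, contains the counterexample, the criterion for \eqref{eq:claimed}, and a construction of pairs on every oriented torus bundle.

\subsection{Conventions}

Everything is smooth, and $\Sigma$ is connected and oriented. We write $\Theta=\sum\Theta_{ab}\,e_a\otimes e_b$ and $\Theta(e_a)=\sum_b\Theta_{ab}\,e_b$. We set $(e_1,e_2)=(e_l,e_n)$. The orientation of $\fre$ is immaterial, since \eqref{eq:system} is preserved by $e_n\mapsto-e_n$. A tensor and its lift to the universal cover $\bar\Sigma$ share the same symbol. Statement numbers and quoted claims from \cite{MS} refer to its arXiv version.

\section{Parallel Cauchy pairs on the universal cover}
\label{sec:cover}

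In this section we eliminate $\Theta$ from the equations and integrate what remains.

\subsection{General considerations}

The cohomological condition in \eqref{eq:system} says that $\Theta(e_u)=-\dd\frf$ for a function $\frf$, unique up to a constant.

\begin{lemma}
\label{lemma:reduction}
Let $\fre$ be a coframe, let $\frf\in C^\infty(\Sigma)$, and set $\alpha=\ee^{\frf}e_u$. Then $\fre$ belongs to a parallel Cauchy pair with $\Theta(e_u)=-\dd\frf$ if and only if:
\begin{equation}
\label{eq:reduced}
\dd\alpha=0\, ,\qquad \dd e_i=\sum_{j=1}^2S_{ij}\,e_j\wedge\alpha\quad(i=1,2)\, ,
\end{equation}
for a symmetric matrix of functions $S$. In that case $\Theta_{ij}=\ee^{\frf}S_{ij}$.
\end{lemma}

\begin{proof}
A symmetric tensor $\Theta$ amounts to a free choice of the one-form $\Theta(e_u)$ and the symmetric block $(\Theta_{ij})$. If $\Theta(e_u)=-\dd\frf$, the equation for $\dd e_u$ reads $\dd\alpha=0$. Moreover, $\Theta(e_i)\wedge e_u=\ee^{-\frf}\sum_j\Theta_{ij}\,e_j\wedge\alpha$.
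\end{proof}

Let $(Z,X_1,X_2)$ be the frame dual to $(\alpha,e_1,e_2)$. By \eqref{eq:reduced}, the forms $\dd\alpha$, $\dd e_1$ and $\dd e_2$ vanish on $(X_1,X_2)$, so $[X_1,X_2]=0$. Assume that the three fields are complete, as is the case when $\Sigma$ is closed. Then $X_1$ and $X_2$ generate a locally free action $\{\Psi_v\}_{v\in\R^2}$ whose orbits are the leaves of $\cF_\fre$.

\subsection{Global coordinates}

Let $\Gamma\cong\pi_1(\Sigma)$ be the group of deck transformations. We write $\partial_i=\partial/\partial v_i$ and $\nabla=(\partial_1,\partial_2)$.

\begin{proposition}
\label{prop:cover}
Assume that $Z$, $X_1$ and $X_2$ are complete. There are coordinates $(x,v)$ identifying $\bar\Sigma$ with $\R\times\R^2$, and a function $\psi(x,v)$, such that $X_i=\partial_i$ and:
\begin{equation}
\label{eq:coframe}
\alpha=\dd x\, ,\qquad e_i=\dd v_i+\partial_i\psi\,\dd x\, .
\end{equation}
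There are a homomorphism $p\colon\Gamma\to\R$ and maps $c_\gamma\colon\R\to\R^2$ such that, for every $\gamma\in\Gamma$:
\begin{equation}
\label{eq:deck}
\gamma(x,v)=\big(x+p(\gamma),\,v+c_\gamma(x)\big)\, ,\qquad (\nabla\psi)\circ\gamma=\nabla\psi-c_\gamma'(x)\, .
\end{equation}
Conversely, suppose that a group $\Gamma$ acting freely and properly discontinuously on $\R^3$ and a function $\psi$ satisfy \eqref{eq:deck}. Then every function $\frf$ on $\R^3/\Gamma$ defines a parallel Cauchy pair with coframe $(\ee^{-\frf}\alpha,e_1,e_2)$.
\end{proposition}

\begin{proof}
Fix $o\in\bar\Sigma$, let $x$ be the primitive of $\alpha$ with $x(o)=0$, and let $\phi_t$ be the flow of $Z$ on $\bar\Sigma$. Since $x\circ\phi_t=x+t$, the map $(t,q)\mapsto\phi_t(q)$ is a diffeomorphism $\R\times x^{-1}(0)\to\bar\Sigma$. Hence every level set of $x$ is connected and simply connected. The lifted action $\Psi$ preserves each level set and has open orbits in it. It is therefore transitive there, and its discrete stabilizers are trivial by simple connectedness. Thus $(t,v)\mapsto\Psi_v(\phi_t(o))$ is a bijection $\R\times\R^2\to\bar\Sigma$. It sends $\partial_i$ to $X_i$ and pulls $x$ back to $t$, so it is a diffeomorphism.

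In these coordinates $e_i=\dd v_i+A_i\,\dd x$ for some functions $A_i$, and \eqref{eq:reduced} gives $S_{ij}=\partial_jA_i$. So $S$ is symmetric exactly when $A=\nabla\psi$ for some $\psi$, namely $\psi(x,v)=\int_0^1\langle A(x,sv),v\rangle\,\dd s$. A deck transformation preserves $\dd x$ and commutes with $\Psi$, which gives the first equation in \eqref{eq:deck}. The second one is the identity $\gamma^*e_i=e_i$.

Conversely, \eqref{eq:deck} says that the forms \eqref{eq:coframe} descend to $\R^3/\Gamma$. They satisfy \eqref{eq:reduced} with $S_{ij}=\partial_i\partial_j\psi$, so Lemma \ref{lemma:reduction} applies.
\end{proof}

We set $P=p(\Gamma)$, the group of periods of $\alpha$, and $K=\ker p$. Since $\Gamma$ acts freely and properly discontinuously, $k\mapsto c_k(x)$ is an isomorphism from $K$ onto a discrete subgroup $\Lambda_x\subset\R^2$. The leaf covered by $\{x\}\times\R^2$ is the flat surface $\R^2/\Lambda_x$, and its full preimage in $\bar\Sigma$ is $(x+P)\times\R^2$. In particular, the leaves are all planes, all cylinders or all tori, according as $K$ has rank $0$, $1$ or $2$.

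\begin{remark}
The coordinates of the simply connected theorem \cite[Theorem 3.11]{MS} come from the map $(t,v)\mapsto\phi_t(\Psi_v(o))$. In them $Z=\partial_x$, $e_u=\ee^{-\frf}\dd x$, and the $e_i$ are $x$-dependent one-forms on $\R^2$. Cartan's formula gives $\cL_Ze_i=-\sum_jS_{ij}e_j$, so Lemma \ref{lemma:reduction} expresses $\Theta$ in terms of the coframe.
\end{remark}

\section{The topology of closed Cauchy surfaces}
\label{sec:closed}

In this section $\Sigma$ is closed and $(\fre,\Theta)$ is a parallel Cauchy pair on it.

\subsection{The group of periods}

We have $P\neq0$, that is, $[\alpha]\ne0$, because a function on $\Sigma$ has a critical point. Hence $P$ is infinite cyclic or dense in $\R$.

\begin{lemma}
\label{lemma:dichotomy}
If $P$ is cyclic, the leaves are tori, and they are the fibers of a fibration $\pi\colon\Sigma\to\R/P$ with $\pi^*\dd x=\alpha$. If $P$ is dense, every leaf is dense and $K$ has rank at most one.
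\end{lemma}

\begin{proof}
If $P$ is cyclic, $x$ induces a submersion $\pi\colon\Sigma\to\R/P$, which the flow of $Z$ trivializes locally. Each fiber is compact and is a single leaf $\R^2/\Lambda_x$, hence a torus. If $P$ is dense then, being countable, it makes $(x+P)\times\R^2$ a dense proper subset of $\bar\Sigma$. So every leaf is dense and not compact.
\end{proof}

\subsection{Dense leaves}

Throughout this subsection $P$ is dense.

\begin{lemma}
\label{lemma:abelian}
We have $\Gamma\cong\Z^3$, and $\Sigma$ is homotopy equivalent to $T^3$.
\end{lemma}

\begin{proof}
We first embed $\Gamma$ in a vector space. If $K$ is trivial, $p$ is such an embedding. Otherwise $K$ is infinite cyclic, with generator $k$. Since $K$ is normal, $\gamma k=k^{\pm1}\gamma$ for each $\gamma\in\Gamma$, which by \eqref{eq:deck} means $c_k(x+p(\gamma))=\pm c_k(x)$. The continuous map $c_k$ thus takes only the values $\pm c_k(0)$ on the dense set $P$, so it is a constant $w\neq0$.

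By \eqref{eq:deck}, $\nabla\psi$ is then invariant under $v\mapsto v+w$. Therefore:
\begin{equation*}
\tau(x):=\psi(x,v+w)-\psi(x,v)=\int_0^1\langle\nabla\psi(x,v+sw),w\rangle\,\dd s
\end{equation*}
does not depend on $v$. Evaluating the integral at $\gamma(x,v)$ and using \eqref{eq:deck} gives $\tau(x+p(\gamma))=\tau(x)-\langle c_\gamma'(x),w\rangle$. This says that the closed one-form:
\begin{equation*}
\eta=\langle w,\dd v\rangle+\tau(x)\,\dd x
\end{equation*}
is $\Gamma$-invariant. Its period homomorphism $p_\eta\colon\Gamma\to\R$ satisfies $p_\eta(k)=|w|^2\neq0$. Hence $(p,p_\eta)\colon\Gamma\to\R^2$ is injective.

In both cases $\Gamma$ is abelian and torsion-free. It is finitely generated because $\Sigma$ is compact, so $\Gamma\cong\Z^m$. Since $\bar\Sigma\cong\R^3$ is contractible, $\Sigma$ is homotopy equivalent to $T^m$, and comparing top homology groups gives $m=3$.
\end{proof}

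Let $\mu$ be the probability measure on $\Sigma$ proportional to $\vol=\alpha\wedge e_1\wedge e_2=\dd x\wedge\dd v_1\wedge\dd v_2$. For a continuous function $F$ or a one-form $\beta$, and for $L>0$, define the averages:
\begin{equation*}
F^L=\frac1{L^2}\int_{[0,L]^2}F\circ\Psi_v\,\dd v\, ,\qquad \beta^L=\frac1{L^2}\int_{[0,L]^2}\Psi_v^*\beta\,\dd v\, .
\end{equation*}

\begin{lemma}
\label{lemma:average}
As $L\to\infty$, the function $F^L$ converges uniformly to the constant $\int F\,\dd\mu$.
\end{lemma}

\begin{proof}
A $\Psi$-invariant probability measure lifts to a locally finite measure on $\R\times\R^2$ that is invariant under translations in $v$. The lift is therefore of the form $\nu\otimes\dd v$. By \eqref{eq:deck} and Fubini's theorem, its $\Gamma$-invariance implies that $\nu$ is invariant under translations by $P$. Since $P$ is dense, $\nu$ is a multiple of Lebesgue measure. So the given measure is $\mu$.

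Now take any sequences $L_m\to\infty$ and $q_m\in\Sigma$, and consider the probability measures $F\mapsto F^{L_m}(q_m)$. Translating $[0,L]^2$ by a fixed vector changes only a fraction $O(1/L)$ of it, so every weak-$*$ limit point of these measures is $\Psi$-invariant, and thus equals $\mu$. By weak-$*$ compactness, $F^{L_m}(q_m)\to\int F\,\dd\mu$. As the sequences were arbitrary, the convergence is uniform.
\end{proof}

\begin{proposition}
\label{prop:linear}
There is a diffeomorphism $\Sigma\cong\R^3/\Z^3$ under which $\alpha$ has constant coefficients.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:abelian}, $H^*(\Sigma,\R)$ is an exterior algebra on three generators of degree one. Since $[\alpha]\neq0$, there are closed one-forms $\beta_1,\beta_2$ with $I:=\int_\Sigma\alpha\wedge\beta_1\wedge\beta_2\neq0$. Each $\Psi_v$ is isotopic to the identity, so $\beta_i^L$ is closed and has the same periods as $\beta_i$. Each $\Psi_v$ preserves $X_j$, so $\beta_i^L(X_j)=(\beta_i(X_j))^L$. Consequently:
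\begin{equation*}
\alpha\wedge\beta_1^L\wedge\beta_2^L=D_L\,\vol\, ,\qquad D_L=\det\big((\beta_i(X_j))^L\big)\, ,\qquad\int_\Sigma D_L\,\vol=I\, .
\end{equation*}
By Lemma \ref{lemma:average}, $D_L$ converges uniformly to a constant, which is not zero because $I\ne0$. For large $L$, the closed forms $(\alpha,\beta_1^L,\beta_2^L)$ are therefore a coframe.

The dual vector fields commute, and they define an action of $\R^3$ with open orbits. Hence $\Sigma$ is the quotient of $\R^3$ by a lattice, and the three forms are the differentials of the coordinates. A linear change of coordinates takes the lattice to $\Z^3$.
\end{proof}

\subsection{The classification}

\begin{theorem}
\label{thm:main}
Let $(\fre,\Theta)$ be a parallel Cauchy pair on a closed oriented three-manifold $\Sigma$. Write $\Theta(e_u)=-\dd\frf$ and $\alpha=\ee^{\frf}e_u$. The leaves of $\cF_\fre$ are flat and are the orbits of a canonical locally free action of $\R^2$. Exactly one of the following holds.
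\begin{enumerate}
\item The leaves are dense planes. There is a diffeomorphism $\Sigma\cong\R^3/\Z^3$ under which:
\begin{equation}
\label{eq:linear}
\alpha=a\,(r_1\,\dd\theta_1+r_2\,\dd\theta_2+\dd\theta_3)\, ,
\end{equation}
with constants $a\neq0$, $r_1$, $r_2$ such that $1,r_1,r_2$ are rationally independent. Thus $\cF_\fre$ is smoothly isomorphic to the suspension of the rotations of $\R/\Z$ by $r_1$ and $r_2$.

\item The leaves are dense cylinders. There is a diffeomorphism $\Sigma\cong\R^3/\Z^3$ under which \eqref{eq:linear} holds with $r_1$ irrational and $r_2=0$. Thus $\cF_\fre$ is smoothly isomorphic to the foliation by the cylinders $\theta=\mathrm{const}$ of the mapping torus of the map $(\theta,\theta_2)\mapsto(\theta+r_1,\theta_2)$ of $T^2$.

\item The leaves are tori. They are the fibers of a conformal Riemannian submersion $(\Sigma,h_\fre)\to S^1$ with conformal factor $\ee^{\frf}$, and $\Sigma$ is the mapping torus of an element of $\SL(2,\Z)$.
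\end{enumerate}
In every case $\Sigma$ is a torus bundle over $S^1$, and there is an isometry:
\begin{equation}
\label{eq:metric}
(\Sigma,h_\fre)\cong\Big(\R^3,\ \ee^{-2\frf}\,\dd x^2+\sum_{i=1}^2(\dd v_i+\partial_i\psi\,\dd x)^2\Big)\Big/\,\Gamma\, ,
\end{equation}
where $\Gamma$ and $\psi$ satisfy \eqref{eq:deck}, and $\Gamma\cong\Z^3$ in cases $(1)$ and $(2)$. Conversely, every quotient manifold of this form, with any $\Gamma$-invariant function $\frf$, carries a parallel Cauchy pair inducing its metric.
\end{theorem}

\begin{proof}
The statements about flatness and the action, formula \eqref{eq:metric} and its converse were proved in Section \ref{sec:cover}. The three cases exclude each other by the type of their leaves.

Suppose that $P$ is dense. By Lemma \ref{lemma:dichotomy} and Proposition \ref{prop:linear}, the leaves are dense, $\Sigma=\R^3/\Z^3$ and $\alpha=\sum a_i\,\dd\theta_i$. Here $\Gamma=\Z^3$, $p(m)=\sum a_im_i$, and $K$ has rank at most one. If $K$ is trivial, the leaves are planes and the $a_i$ are rationally independent. If $K$ has rank one, the leaves are cylinders. Since $\Gamma/K\cong P$ is free abelian, we may then choose the basis of $\Z^3$ so that its second vector generates $K$. This makes $a_2=0$ and $a_1,a_3$ rationally independent. In both cases \eqref{eq:linear} holds with $a=a_3$ and $r_i=a_i/a_3$.

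To obtain the suspension models, replace $\theta_3$ by $\theta=r_1\theta_1+r_2\theta_2+\theta_3$. The leaves become $\theta=\mathrm{const}$. The generators of $\Z^3$ act by $\theta\mapsto\theta+1$ and by $(\theta_i,\theta)\mapsto(\theta_i+1,\theta+r_i)$ for $i=1,2$. This proves $(1)$ and $(2)$.

Suppose that $P$ is cyclic. The fibration of Lemma \ref{lemma:dichotomy} satisfies $\pi^*(\dd x^2)=\ee^{2\frf}\,e_u\otimes e_u$, and $e_u\otimes e_u$ is the horizontal part of $h_\fre$. So $\pi$ is a conformal Riemannian submersion with factor $\ee^{\frf}$. Its monodromy is an orientation preserving diffeomorphism of $T^2$, hence isotopic to an element of $\SL(2,\Z)$. This proves $(3)$.
\end{proof}

\section{The Riemannian structure and examples}
\label{sec:examples}

In this section we compare \eqref{eq:metric} with \eqref{eq:claimed}, and we show that all the cases of Theorem \ref{thm:main} occur.

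\subsection{A counterexample on the three-torus}

\begin{example}
\label{ex:counter}
Let $\Sigma=\R^3/(2\pi\Z)^3$, with coordinates $\theta_1,\theta_2,\theta_3$. Choose orthonormal linear coordinates $(x,v_1,v_2)$ on $\R^3$, and write $\dd x=\sum a_i\,\dd\theta_i$, so that $\sum a_i^2=1$. Set:
\begin{equation*}
N=4+\cos\theta_1+\cos\theta_2+\cos\theta_3>0\, ,\qquad\fre=(N\dd x,\dd v_1,\dd v_2)\, .
\end{equation*}
By Lemma \ref{lemma:reduction}, with $\frf=-\log N$ and $S=0$, this coframe belongs to a parallel Cauchy pair. The leaves are planes if the $a_i$ span a rational vector space of dimension three, and cylinders if they span one of dimension two. The scalar curvature of $h_\fre=N^2\dd x^2+\dd v_1^2+\dd v_2^2$ is $\mathrm{R}=-2(\partial_1^2N+\partial_2^2N)/N$. Since $(\partial_1^2+\partial_2^2)\cos\theta_i=-(1-a_i^2)\cos\theta_i$ and $\sum(6-2a_i^2)=16$, we obtain:
\begin{equation*}
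\mathrm{R}+4=\frac1N\sum_{i=1}^3(6-2a_i^2)(1+\cos\theta_i)\, .
\end{equation*}
Thus $\mathrm{R}=-4$ at exactly one point of $\Sigma$, namely $(\pi,\pi,\pi)$. The scalar curvature of \eqref{eq:claimed} does not depend on $\theta$, so its level sets have no isolated points. Hence, near that point, $h_\fre$ is not even locally isometric to a metric of the form \eqref{eq:claimed}.
\end{example}

\begin{remark}
In the proof of \cite[Theorem 3.18]{MS}, the function $\fru$ is found to be independent of $\theta$ because it is invariant under deck transformations that rotate $\theta$ by irrational angles. These transformations also move the coordinates along the leaves, so that conclusion does not follow. Lemma \ref{lemma:reduction} shows that $\frf$ is in fact unconstrained.
\end{remark}

\begin{proposition}
\label{prop:criterion}
In cases $(1)$ and $(2)$ of Theorem \ref{thm:main}, the following are equivalent.
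\begin{enumerate}
\item[(a)] There are coordinates identifying $\bar\Sigma$ with $\R^3$ in which $h_\fre$ is given by \eqref{eq:claimed} and the leaves are the level sets of $\theta$.
\item[(b)] $\Theta_{uu}=\Theta_{ll}=\Theta_{ln}=\Theta_{nn}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Theta_{ij}=\ee^{\frf}S_{ij}$ and $\Theta_{uu}=-\ee^{\frf}Z(\frf)$, condition (b) means $S=0$ and $Z(\frf)=0$. If it holds, $(\alpha,e_1,e_2)$ is a closed coframe. As in the proof of Proposition \ref{prop:linear}, it equals $(\dd\theta,\dd x_1,\dd x_2)$ for global coordinates on $\bar\Sigma$. Then (a) holds with $\fru=-\frf$.

Assume (a). The closed form $\alpha$ equals $G(\theta)\,\dd\theta$ for a nowhere vanishing function $G$, so:
\begin{equation*}
Z=G^{-1}\partial_\theta\, ,\qquad\ee^{\frf}=|G|\,\ee^{-\fru}\, ,\qquad e_1^2+e_2^2=\dd x_1^2+\dd x_2^2\, .
\end{equation*}
Therefore $-2\sum S_{ij}\,e_i\otimes e_j=\cL_Z(e_1^2+e_2^2)=0$. The function $Z(\frf)=G'/G^2$ is constant along the leaves, hence constant on $\Sigma$ by density. It vanishes at a maximum of $\frf$, and so it is zero.
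\end{proof}

\begin{remark}
The function $\psi$ in \eqref{eq:metric} is also needed. In Example \ref{ex:counter} we may replace $\dd v_i$ by $\dd v_i+\partial_i\psi\,\dd x$ for any function $\psi$ on the torus. Then $S_{ij}=\partial_i\partial_j\psi$, which in general does not vanish, so (a) fails even for constant $N$.
\end{remark}

\subsection{Examples on torus bundles}

The last result is the converse of the topological part of Theorem \ref{thm:main}. Compare the construction of initial data from closed curves of Ricci-flat metrics in \cite{AKM}.

\begin{proposition}
For every $\frk\in\SL(2,\Z)$, the mapping torus of $\frk$ carries a parallel Cauchy pair with torus leaves. Hence a closed oriented three-manifold admits a parallel Cauchy pair if and only if it is a torus bundle over $S^1$.
\end{proposition}

\begin{proof}
The exponentials of traceless symmetric matrices generate a subgroup of $\SL(2,\R)$ that is normalized by $\mathrm{SO}(2)$. By the polar decomposition this subgroup is normal. Proper normal subgroups of $\SL(2,\R)$ are central, so it is the whole group. We can thus write $\frk^{-1}=\exp B_m\cdots\exp B_1$ with each $B_j$ symmetric.

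Choose bump functions $\chi_1,\dots,\chi_m$ of integral one with disjoint supports in $(0,1)$, ordered from left to right. Extend $B=\sum\chi_jB_j$ to $\R$ with period one, and solve $C'=BC$ with $C(0)=\mathrm{Id}$. Then $C(1)=\frk^{-1}$ and $C(x+1)\,\frk=C(x)$. On $\R\times T^2$, with coordinates $(x,s)$, set $\alpha=\dd x$ and $e_i=\sum_jC_{ij}(x)\,\dd s_j$. These forms are invariant under $(x,s)\mapsto(x+1,\frk s)$, and they satisfy \eqref{eq:reduced} with $S=-B$. Lemma \ref{lemma:reduction}, with $\frf=0$, gives the required pair.
\end{proof}

\end{document}
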